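\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\bf The Exact Minimum Number of Monochromatic Solutions to $ax+by=az$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Thanatipanonda and Wong (2017) found the minimum number of monochromatic
triples $(x,y,x+by)$, $b\ge2$, over all 2-colorings of $[1,n]$, with an error
of $O(n)$. We find this minimum exactly for all large $n$. We do the same for
$ax+by=az$, for all coprime $a,b$ with $a\ge2$ except $(a,b)=(2,1)$, and we
describe every optimal coloring up to boundedly many integers. This settles
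the problem for $a,b\ge2$ raised by Butler, Costello, and Graham (2010).
The proofs use no computer calculations.
\end{abstract}

\section{Introduction}

By Schur's theorem, a 2-coloring of a long enough interval $[1,n]$ contains a
monochromatic solution to $x+y=z$. Graham, R\"odl, and Ruci\'nski \cite{grr}
asked how few such solutions there can be, in analogy with Goodman's count of
monochromatic triangles \cite{goodman}. Robertson and Zeilberger \cite{rz},
Schoen \cite{schoen}, and Datskovsky \cite{dat} showed that the answer, for
ordered triples, is $n^2/11+O(n)$.

For coprime positive integers $a$ and $b$, let $M_{a,b}(n)$ be the minimum
number of monochromatic solutions $(x,y,z)$ to $ax+by=az$ over all 2-colorings
of $[1,n]$. Confirming a conjecture from \cite{bcg,than}, Thanatipanonda and
Wong \cite{tw} proved that
\[
M_{1,b}(n)=\frac{n^2}{2b(b^2+2b+3)}+O(n)\qquad(b\ge2).
\]
Koutschan and Wong \cite{kw} then gave exact formulas for $b=2,3,4$, under the
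assumption that some optimal coloring consists of three blocks. For $a\ge2$,
optimal colorings were conjectured by Butler, Costello, and Graham \cite{bcg}
and in \cite[Section 5]{tw}, and upper bounds also appear in the work of
Costello and Elvin \cite{ce}. De Loera, Ventura, Wang, and Wesley \cite{dvww}
used semidefinite programming to find the leading term when $b=1$ and
$3\le a\le7$. We know of no other solved case with $a\ge2$.

We determine $M_{a,b}(n)$ exactly, for all large $n$, whenever
$(a,b)\ne(1,1),(2,1)$. The formulas are in Theorems \ref{thm1}, \ref{thm2}
and \ref{thm3}, and are summarized below together with a coloring $\chi^*$.
\begin{enumerate}
\item If $a=1<b$, let $\theta=1/(b^2+2b+3)$. Then
\[ M_{1,b}(n)=\frac{\theta}{2b}\bigl(n^2-b(b+3)n\bigr)+O(1). \]
In $\chi^*$, the blue integers are those with $m\le(b+1)\theta n$ or
$m\ge(1-\theta)n$.
\item If $2\le a<b$, let $\theta=(a-1)/((a-1)b^2+a)$. Then
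\[ M_{a,b}(n)=\frac{\theta}{2b}\bigl(n^2-(b^2+b-1)n\bigr)+O(1). \]
In $\chi^*$, the blue integers are the multiples of $a$ up to $ab\theta n$.
\item If $a>b$ and $a\ge3$, then for large $n$,
\[ M_{a,b}(n)=\Bigl\lfloor\frac na\Bigr\rfloor\Bigl\lfloor\frac n{a^2}\Bigr\rfloor
-b\binom{\lfloor n/a^2\rfloor+1}{2}. \]
In $\chi^*$, the blue integers are all the multiples of $a$.
\end{enumerate}
In each case, every optimal coloring differs from $\chi^*$ in $O(1)$ places, up
to exchanging the colors.

We claim no novelty for the colorings, which go back to \cite{bcg,than}; to our
recollection this includes the cut-off $ab\theta n$. What is new is their
optimality. The first case proves the assumption of \cite{kw} for every integer
$b\ge2$ and large $n$. The third proves Conjecture 1(a) of \cite{tw} for large
$n$. The second shows that Conjecture 1(b) of \cite{tw}, whose cut-off is
$an/b$, must be corrected: for $2x+3y=2z$ it gives about $n^2/54$ solutions,
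while the minimum is about $n^2/66$. For the one remaining equation,
$2x+y=2z$, we obtain only bounds (Section \ref{sec:conj}).

\section{Counting Monochromatic Triples}\label{sec:count}

We first replace colorings by densities, in the spirit of \cite{bcg,dvww}. We
will return to exact counts by the stability method familiar from extremal
graph theory. Implied constants may depend on $a$ and $b$. We write
$x_+=\max(x,0)$, $\lambda=b/a$ and $\Lambda=\min(\lambda,1)$.

The solutions are the triples $(x,a\ell,x+b\ell)$. Let $M(\chi)$ be the number
that are monochromatic under a coloring $\chi$ with red set $R$ and blue set
$B$. As in Goodman's argument, this is a count of pairs:
\begin{equation}\label{good}
M(\chi)=\sum_{(x,y,z)}\Bigl[\one_B(x)\one_B(z)
+\one_R(y)\bigl(1-\one_B(x)-\one_B(z)\bigr)\Bigr].
\end{equation}

\begin{definition}
A \emph{profile} is a family $\phi=(\phi_i)$ of measurable functions
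$[0,1]\to[0,1]$, indexed by the residues $i$ modulo $ab$ and taken up to null
sets. We use the norm $\|\phi\|=\sum_i\|\phi_i\|_1$. To form the profile
$\phi_\chi$ of a coloring, cut $[0,1]$ into as many equal intervals as the
class $i$ has elements in $[1,n]$. On the $m$th interval, let $\phi_i$ be $1$
if the $m$th element is blue and $0$ otherwise.

For a residue $j$ modulo $b$, let $p_j$ be the mean of the $a$ functions
$\phi_i$ with $i\equiv j\pmod b$. Let $r_j=1-\phi_i$ for the unique such $i$
divisible by $a$. Let $p$ and $r$ be the means of the $p_j$ and of the $r_j$.
\end{definition}

Note that $p_j\ge(1-r_j)/a$. Put $\beta=\int_0^1p$ and $\sigma=\frac12-\beta$.
Put $g(u)=r(u/\lambda)$ for $0\le u\le\Lambda$, and for $0\le u\le1$ put
\[
C(u)=\frac1b\sum_j\int_0^{1-u}p_j(x)p_j(x+u)\,dx,\qquad
W(u)=\int_0^{1-u}\bigl(1-p(x)-p(x+u)\bigr)\,dx.
\]
Both $g$ and $W$ are zero outside these ranges. The analog of \eqref{good} is
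\[ F(\phi)=\int_0^\Lambda(C+gW)\,du. \]
Exchanging the colors turns $C$ into $C+W$ and $g$ into $1-g$. Hence $C+W\ge0$,
the integrand is nonnegative, and $F$ is unchanged by the exchange.
\emph{In all lower bounds we therefore assume that $\sigma\ge0$.} For
$0\le v\le\frac12$ we have
\begin{equation}\label{W}
W(v)=\sigma+\int_v^{1-v}\Bigl(\frac12-p\Bigr),\qquad
W(1-v)=v-\int_0^vp-\int_{1-v}^1p.
\end{equation}
So $W$ is 1-Lipschitz, $W(v)+W(1-v)=2\sigma$, and $W$ takes the values
$2\sigma,\sigma,0$ at $0,\frac12,1$.

\begin{lemma}\label{flip}
For $i\equiv j\pmod b$ and $\mu\in[0,1]$, define
\[
\Gamma_i(\mu)=\int_{|z-\mu|<\lambda}p_j(z)\,dz-\int_0^\mu g-\int_0^{1-\mu}g
-\one_{a\mid i}\,b\,W(\lambda\mu).
\]
Recoloring an integer $m\equiv i\pmod{ab}$ from red to blue changes each of
$M(\chi)$ and $\frac{n^2}bF(\phi_\chi)$ by $\frac nb\Gamma_i(m/n)+O(1)$.
Moreover, $M(\chi)=\frac{n^2}bF(\phi_\chi)+O(n)$.
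\end{lemma}

\begin{proof}
Only $O(1)$ solutions contain $m$ twice. In \eqref{good}, the solutions with
$m\in\{x,z\}$ contribute to the change the number of blue $m'\equiv m\pmod b$
within distance $\lambda n$ of $m$, minus the number of red $a\ell$ with
$b\ell<m$, minus the number of red $a\ell$ with $b\ell\le n-m$. If $a\mid m$,
those with $y=m$ contribute
$-\sum_{x\le n-\lambda m}(1-\one_B(x)-\one_B(x+\lambda m))$. Up to $O(1)$, these
are the four terms of $\frac nb\Gamma_i(m/n)$.

The functional $F$ is quadratic with bounded kernels, and its derivative with
respect to $\phi_i$ is the Lipschitz function $\Gamma_i/(ab)$. The recoloring
adds mass $ab/n+O(n^{-2})$ to $\phi_i$ within $O(1/n)$ of $m/n$. This proves the
first claim. The second holds for the all-red coloring, and so for every
coloring by the first.
\end{proof}

\begin{definition}
Let $\phi^*$ be a profile in which each $\phi_i^*$ is the indicator of a finite
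union of intervals, and write $\Phi=F(\phi)-F(\phi^*)$. We call $\phi^*$
\emph{stable} if the following hold for profiles $\phi$ with $\sigma\ge0$:
\begin{itemize}
\item[(S1)] $\Phi>0$ whenever $\phi\ne\phi^*$;
\item[(S2)] $\|\phi-\phi^*\|=O(\sqrt\Phi)$ whenever $\|\phi-\phi^*\|$ is small enough.
\end{itemize}
We write $\Gamma_i^*$ for the functions $\Gamma_i$ of $\phi^*$. The coloring
$\chi^*$ makes $m\equiv i\pmod{ab}$ blue exactly when $\phi_i^*(m/n)=1$.
\end{definition}

\begin{lemma}\label{transfer}
Let $\phi^*$ be stable. There are $c_1,c_2>0$ such that any coloring $\chi$ with
$\sigma\ge0$ that differs from $\chi^*$ in $D$ places satisfies
\[ M(\chi)\ge M(\chi^*)+c_1D^2-c_2. \]
If $\chi$ is optimal, then $D=O(1)$, and $\Gamma_i^*(m/n)=O(1/n)$ at each
$m\equiv i\pmod{ab}$ where $\chi$ and $\chi^*$ differ.
\end{lemma}

\begin{proof}
The profiles with $\sigma\ge0$ form a weakly compact set in $L^2$, on which $F$
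is weakly continuous because its kernels are bounded. By (S1), $\Phi\to0$ forces
$\phi\to\phi^*$ weakly. Since $\phi^*$ takes only the values $0$ and $1$, this is
convergence in norm. So the estimate in (S2) holds on the whole set.

By minimality, $\Gamma_i^*\ge0$ where $\phi_i^*=0$ and $\Gamma_i^*\le0$ where
$\phi_i^*=1$. Thus $\Gamma_i^*$ vanishes at the jumps of $\phi_i^*$. The profile
of $\chi^*$ differs from $\phi^*$ only within $O(1/n)$ of these jumps, so it has
$\Phi=O(n^{-2})$. Applying Lemma \ref{flip} $D$ times gives
\[ M(\chi)-M(\chi^*)=\frac{n^2}b\bigl(F(\phi_\chi)-F(\phi^*)\bigr)+O(D+1). \]
As $\|\phi_\chi-\phi^*\|\ge(D-O(1))/n$, the inequality follows, and an optimal
$\chi$ has $D=O(1)$. Giving $m$ its color under $\chi^*$ then changes $M(\chi)$
by $-\frac nb|\Gamma_i^*(m/n)|+O(1)$, and this change cannot be negative.
\end{proof}

Our exact formulas use the function
\begin{equation}\label{Delta}
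\Delta(m)=\sum_{\ell\ge1}(m-b\ell)_+=\frac{m^2}{2b}-\frac m2+O(1)\qquad(m\ge0).
\end{equation}
It counts the pairs congruent modulo $b$ among $m$ consecutive integers. By
convexity, any $m$ integers contain at least $\Delta(m)$ such pairs.

\section{The Minimum Number of Monochromatic Triples $(x,y,x+by)$}

We begin with a bound that holds whenever $b>a$. Put
\[
p_0=\tfrac1a(1-r)\one_{[0,a/b]}\le p,\qquad \tau=\int_0^1p_0,\qquad
\eps=\beta-\tau\ge0.
\]
Thus $\tau$ measures the blue integers that can play the role of $y$, and
$\int g=1-b\tau$. Following the reflection argument of \cite{dat,tw}, we treat
$v$ and $1-v$ together. For $0\le v\le\frac12$ let
\[
w(v)=\min\bigl(W(v),W(1-v)\bigr),\qquad L_0(v)=\max(-v,\,v-\beta),
\]
and let $A(t)=\int_0^{1/2}(t-w)_+\,dv$.

\begin{lemma}\label{level}
Let $b>a$ and $0\le t\le\sigma$. Then
\begin{equation}\label{lev}
F\ge\frac{\beta^2}2+t(1-b\tau)-A(t)+\int_0^1g\,(W-t)_+.
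\end{equation}
Also $w\ge L_0$ and $\int_0^{1/2}(t-L_0)_+=\frac12(t+\beta)^2-\frac14\beta^2$.
In particular, $F\ge\beta^2/4$.
\end{lemma}

\begin{proof}
We have $\int_0^1C=\frac1{2b}\sum_j(\int p_j)^2\ge\beta^2/2$ and
$gW\ge tg-(t-W)_++g(W-t)_+$. Since $W(v)+W(1-v)\ge2t$, at most one of these two
values is below $t$, so $\int_0^1(t-W)_+=A(t)$. This gives \eqref{lev}. The
function $w$ is 1-Lipschitz with $w(0)=0$ and $w(\frac12)=\sigma$, so $w\ge L_0$.
The integral is elementary, and $t=0$ gives the last claim.
\end{proof}

For the rest of this section, $a=1$, $b\ge2$ and $\theta=1/(b^2+2b+3)$.

\begin{proposition}\label{prop1}
The profile in which every $\phi_i^*$ is the indicator of
$[0,(b+1)\theta]\cup[1-\theta,1]$ is stable, and $F(\phi^*)=\theta/2$.
\end{proposition}

\begin{proof}
Since $p_0\le1$ is supported on $[0,\frac12]$, \eqref{W} gives
$W(v)\ge\sigma-\eps$ and $W(1-v)\ge-\eps$. So $w\ge L:=\max(L_0,-\eps)$.
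For $\phi^*$ we have $\beta=(b+2)\theta$, $\eps=\theta<\sigma$ and $W(1-v)=L(v)$,
and $g$ is the indicator of $[1-(b+3)\theta,1]$. Hence
$F(\phi^*)=\beta^2/2+\int_0^{\beta+\theta}L=\theta/2$.

In general, replacing $L_0$ by $L$ removes a triangle of area $(\tau-\beta/2)_+^2$
from the integral in Lemma \ref{level}. Completing squares in \eqref{lev}, we get
\begin{equation}\label{squares}
F\ge t-\frac{t^2}{2\theta}+\frac14\bigl(\beta-(b+2)t\bigr)^2
+\Bigl(\bigl(\tau-\tfrac\beta2\bigr)_+-\frac{bt}2\Bigr)^2+J,
\end{equation}
where $J=\int_0^{1/2}(\min(w,t)-\min(L,t))\ge0$.

\medskip\noindent\textbf{Case 1:} $\sigma<\theta$. If $b\ge3$, then
$F\ge\beta^2/4>\frac4{81}>\theta/2$. If $b=2$, then $t=\sigma$ gives
$F\ge\frac1{16}-\frac\sigma4+\frac34\sigma^2>\frac{89}{1936}>\frac1{22}$.

\medskip\noindent\textbf{Case 2:} $\sigma\ge\theta$. Taking $t=\theta$ in
\eqref{squares} gives $\Phi\ge0$. Suppose that $\Phi$ is small, possibly zero.
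Then $\beta,\tau,\eps$ are within $O(\sqrt\Phi)$ of
$(b+2)\theta,(b+1)\theta,\theta$. The integrand of $J$ is nonnegative and
2-Lipschitz, so it is $O(\sqrt\Phi)$ everywhere. Since $W(v)\ge\theta-\eps$, it
follows that $W(1-v)=-\eps+O(\sqrt\Phi)$ for $v=\eps$ and for $v=\tau$. By
\eqref{W} and $\int_{1/2}^1p\le\eps$, this means that
\[ \int_{1-\eps}^1p=\eps-O(\sqrt\Phi),\qquad \int_0^\tau p=\tau-O(\sqrt\Phi). \]
The total mass of $p$ is $\tau+\eps$, so $\|\phi-\phi^*\|=O(\sqrt\Phi)$. This
proves (S1) and (S2).
\end{proof}

\begin{theorem}\label{thm1}
Let $b\ge2$ and let $n$ be large. Some coloring $[B^S,R^{n-S-T},B^T]$ is optimal
for $x+by=z$, and
\[
M_{1,b}(n)=\min_{(b+1)S+T+U=n}\bigl(\Delta(S)+\Delta(T)+\Delta(U)\bigr)
=\frac{n^2-b(b+3)n}{2b(b^2+2b+3)}+O(1),
\]
where $S,T,U$ range over nonnegative integers.
\end{theorem}

\begin{proof}
By \eqref{Delta}, the minimum has the stated size and is attained with
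$S=(b+1)\theta n+O(1)$ and $T=\theta n+O(1)$. For any such $S$ and $T$, consider
the three-block coloring. If $x$ and $z$ lie in the same blue block then $y$ is
blue, and if they lie in different blue blocks then $y$ is red. So there are
$\Delta(S)+\Delta(T)$ blue solutions. There are
$\sum_{y>S}(n-S-T-by)_+=\Delta(U)$ red ones. This gives the upper bound.

For the lower bound, we compute
\[
\Gamma_i^*(\mu)=\Bigl[2\theta-\bigl((b+3)\theta-\min(\mu,1-\mu)\bigr)_+\Bigr]
+b\bigl[\theta-W(b\mu)\bigr].
\]
For $\mu\le\frac12$, both brackets have the sign of $\mu-(b+1)\theta$. For
$\mu\ge\frac12$ we have $W(b\mu)=0$, and the only zero is $1-\theta$. By Lemma
\ref{transfer}, an optimal coloring has blue set $B_1\cup B_2$, where $B_1$ and
$B_2$ differ from the blue blocks of $\chi^*$ in $O(1)$ places, all within $o(n)$
of $(b+1)\theta n$ and $(1-\theta)n$ respectively.

Let $S=|B_1|$ and $T=|B_2|$. Let $S_j,T_j,n_j$ count the elements of
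$B_1,B_2,[1,n]$ congruent to $j$ modulo $b$. Among the solutions with $y$ red,
an element $m\in B_1$ occurs $\lfloor(n-m)/b\rfloor-S$ times as $x$ and never as
$z$. An element $m\in B_2$ occurs $\lfloor(m-1)/b\rfloor-S$ times as $z$ and
never as $x$. So, up to a term depending only on $n,S,T$, the sum \eqref{good} is
\[
\sum_j\binom{S_j+T_j}2+b\sum_{m\in B_1}m
-\sum_{m\in B_1}\Bigl\lfloor\frac{n-m}b\Bigr\rfloor
-\sum_{m\in B_2}\Bigl\lfloor\frac{m-1}b\Bigr\rfloor.
\]
The third sum counts the congruent pairs whose smaller element is in $B_1$, so it
is at most $\sum_j\bigl[\binom{S_j}2+S_j(n_j-S_j)\bigr]$. The fourth is bounded in
the same way. The expression is therefore at least
\[
b\sum_{m\in B_1}m+\frac12\sum_j\bigl[S_j^2+T_j^2+(n_j-S_j-T_j)^2-n_j^2\bigr],
\]
with equality for $[B^S,R^{n-S-T},B^T]$. For given $S$ and $T$, that coloring
minimizes $\sum_{m\in B_1}m$ and all three variable sums of squares at once.
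Hence it is also optimal.
\end{proof}

\section{The General Case $ax+by=az$, $b>a\ge2$}

We keep the notation of Lemma \ref{level}, and now put $c=1-1/a\ge\frac12$ and
$\theta=1/(b^2+1/c)$. The new feature is that $p_0\le\frac12$, which improves the
bound on $A(t)$.

\begin{lemma}\label{area}
Let $0\le t\le\sigma$ and $0\le h\le\min(c/b,\sigma)$. For $0\le v\le\frac12$,
\begin{equation}\label{cap}
W(v)\ge h-\eps,\qquad W(1-v)\ge\min(cv,h)-\eps.
\end{equation}
If $t+\eps\le h$, then
\begin{equation}\label{small}
A(t)\le\frac{(t+\eps)^2}{2c}-\frac{\eps^2}{2(1+c)}.
\end{equation}
If $t+\eps\ge h$, then
\begin{equation}\label{large}
F\ge\frac{\beta^2}4-t\beta-\frac{t^2}2+t(1-b\tau)
+\frac43\Bigl(\tau-\frac\beta4\Bigr)_+^2-\frac12(\tau-h)_+^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $p_0\le\frac12$, \eqref{W} gives $W(v)\ge\sigma-\eps$. For the same reason,
$v-\int_0^vp_0-\int_{1-v}^1p_0$ is nondecreasing. It is at least $cv$ for
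$v\le1/b$, where the last integral vanishes. This proves \eqref{cap}.

If $t+\eps\le h$, then $(t-w)_+\le(t-\max(-v,cv-\eps))_+$. Integrating over
$v\ge0$ gives \eqref{small}.

If $t+\eps\ge h$, we may subtract from $\int(t-L_0)_+$ the area lying above $L_0$
and below $\min(v/2,h)-\eps$. When $\tau>\beta/4$, the region above $L_0$ and below
$v/2-\eps$ is the triangle with vertices
\[
(2\eps/3,-2\eps/3),\qquad(\beta/2,-\beta/2),\qquad(2\tau,\tau-\eps).
\]
Its area is $\frac43(\tau-\beta/4)^2$. The sides through its top vertex have
slopes $\frac12$ and $1$, so its part above height $h-\eps$ has area at most
$\frac12(\tau-h)_+^2$. Now \eqref{large} follows from Lemma \ref{level}. When
$\tau\le\beta/4$, it follows from that lemma directly.
\end{proof}

\begin{proposition}\label{prop2}
Let $\phi_i^*=\one_{[0,ab\theta]}$ if $a\mid i$, and $\phi_i^*=0$ otherwise. Then
$\phi^*$ is stable, and $F(\phi^*)=\theta/2$.
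\end{proposition}

\begin{proof}
For $\phi^*$, the function $g$ is the indicator of
$[b^2\theta,1]=[1-\theta/c,1]$, and $W(u)=c(1-u)$ there. So
$F(\phi^*)=b^2\theta^2/2+\theta^2/(2c)=\theta/2$. In the first two cases below we
take $t=\theta$ and $h=b\theta/2$, noting that $\theta<h<1/(2b)\le c/b$.

\medskip\noindent\textbf{Case 1:} $\sigma>b\theta/2$ and $\theta+\eps\le b\theta/2$.
This covers all profiles near $\phi^*$. By \eqref{lev} and \eqref{small},
\[
\Phi\ge\frac12(\beta-b\theta)^2
+\eps\Bigl[\Bigl(b-\frac1c\Bigr)\theta-\frac\eps{2c(1+c)}\Bigr]
+\int_0^1g\,(W-\theta)_+.
\]
The bracket is at least $(b-2)\theta-\frac23\eps\ge\frac23(b-2)\theta>0$. Thus
$\Phi\ge0$, $\eps=O(\Phi)$, and $\int g=1-b\tau=\theta/c+O(\sqrt\Phi)$. For
$u\le b^2\theta$, \eqref{cap} gives
\[ W(u)-\theta\ge\min\bigl(c(b^2\theta-u),\,h-\theta\bigr)-\eps, \]
so $\int_0^{b^2\theta}g=O(\sqrt\Phi)$. Hence $g$ is within $O(\sqrt\Phi)$ of
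$\one_{[b^2\theta,1]}$ in $L^1$. This controls the $\phi_i$ with $a\mid i$ on
$[0,a/b]$, and the rest of $\phi$ has mass $ab\eps$. So
$\|\phi-\phi^*\|=O(\sqrt\Phi)$. It remains to show that $\Phi>0$ in the other cases.

\medskip\noindent\textbf{Case 2:} $\sigma>b\theta/2$ and $\theta+\eps>b\theta/2$.
Write $\beta=\theta x$ and $\tau=\theta y$. Then \eqref{large} reads
\[
\frac\Phi{\theta^2}\ge\Bigl(\frac x2-1\Bigr)^2+\frac43\Bigl(y-\frac x4\Bigr)_+^2
-\frac12\Bigl(y-\frac b2\Bigr)_+^2-by+\frac{b^2+1/c-3}2.
\]
By Cauchy--Schwarz, the first two terms sum to at least $(y-\frac12)_+^2$. For
$y>\frac12$, equality requires $x=y+\frac32$. The resulting function of $y$
decreases on $[0,b/2]$, and for $y\ge b/2$ it equals
\[ \frac12\Bigl(y-1-\frac b2\Bigr)^2+\frac{b^2-2b-7+2/c}4. \]
This is positive if $b\ge4$. If $(a,b)=(2,3)$, the last fraction is zero, so
$\Phi\le0$ would force $y=\frac52$ and $x=4$. But then
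$\sigma=\frac3{22}=b\theta/2$, which is excluded.

\medskip\noindent\textbf{Case 3:} $\sigma\le b\theta/2$. If $b\ge4$, then
$\beta>\frac38$ and $F\ge\beta^2/4>\frac1{32}>\theta/2$. So let $(a,b)=(2,3)$, where
$\beta\ge\frac4{11}$ and $\theta/2=\frac1{22}$. We may assume $\beta\le\frac37$, as
otherwise $\beta^2/4>\frac1{22}$. Take $h=\sigma$. If $\eps\le\sigma$, then
\eqref{lev} and \eqref{small} with $t=0$ give
\[ F\ge\tfrac12\beta^2-\tfrac23\sigma^2\ge\tfrac{13}{242}>\tfrac1{22}. \]
If $\eps>\sigma$, use \eqref{large} with $t=\frac1{20}<\sigma$. Its right side
decreases in $\tau$ for $\tau\le\beta/4$, so in bounding it we may assume
$\tau\ge\beta/4$ and drop the positive parts. This leaves
\[
\frac56\Bigl(\tau-\beta+\frac{21}{100}\Bigr)^2+\frac{47}{1000}
-\Bigl(\beta-\frac25\Bigr)^2\ge\frac{47}{1000}-\Bigl(\frac2{55}\Bigr)^2>\frac1{22}.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm2}
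Let $b>a\ge2$ be coprime and let $n$ be large. Some coloring with blue set
$\{a,2a,\dots,Sa\}$ is optimal for $ax+by=az$, and
\begin{align*}
M_{a,b}(n)&=\min_{0\le S\le n/b}\Bigl(\Delta(S)
+\sum_{\ell>S}\Bigl\lceil\frac{a-1}a(n-b\ell)_+\Bigr\rceil\Bigr)\\
&=\frac{(a-1)\bigl(n^2-(b^2+b-1)n\bigr)}{2b\bigl((a-1)b^2+a\bigr)}+O(1).
\end{align*}
\end{theorem}

\begin{proof}
Put $U=n-bS$. The numbers $n-b\ell$ cycle through the residues modulo $a$, so
rounding up adds $c/2$ per term on average. The sum over $\ell$ is therefore
$c\Delta(U)+cU/(2b)+O(1)$. By \eqref{Delta}, the minimum has the stated size and is
attained with $S=b\theta n+O(1)$.

Consider a blue set $\{a\ell:\ell\in I\}$, where $I$ agrees with $[1,b\theta n]$
except within $o(n)$ of $b\theta n$. Two elements $\ell_1<\ell_2$ of $I$ that are
congruent modulo $b$ give a blue solution with $x=a\ell_1$ and $z=a\ell_2$, because
$a(\ell_2-\ell_1)/b\le(a\theta+o(1))n$ lies in $I$. All blue solutions arise in this
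way. If $\ell\notin I$, then in any solution $(x,a\ell,z)$ the number
$z\ge(b^2\theta-o(1))n$ is red, and $x\le(\theta/c+o(1))n$ is red exactly when
$a\nmid x$. So $\ell$ contributes $\lceil c(n-b\ell)_+\rceil$ red solutions. For
$|I|=S$, both counts are least when $I=[1,S]$, and then their sum is the
expression in the theorem.

It remains to show that an optimal coloring has this form. Here
\[
\Gamma_i^*(\mu)=b\theta-\bigl(\theta/c-\min(\mu,1-\mu)\bigr)_+
-\one_{a\mid i}\,b\,W(\lambda\mu).
\]
If $a\nmid i$ or $\lambda\mu\ge1$, this is at least $(b-2)\theta>0$. Let $a\mid i$.
For $\mu<ab\theta$ it is negative, since $W(\lambda\mu)>\theta$. For
$ab\theta<\mu<1/\lambda$, put $v=1-\lambda\mu<\theta/c$. Then $W(\lambda\mu)=cv$ and
$\min(\mu,1-\mu)\ge v$, so $\Gamma_i^*(\mu)\ge(bc-1)(\theta/c-v)>0$. Lemma
\ref{transfer} now completes the proof.
\end{proof}

\section{The General Case $ax+by=az$, $a>b$}

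Now $\lambda<1$, so only nearby integers can serve as $x$ and $z$, and $\int C$ is
no longer a sum of squares. We recover part of that structure by cutting $[0,1]$
into $k=\lceil1/\lambda\rceil$ equal intervals. Let $\beta_1,\dots,\beta_k$ be the
masses of $p$ on them.

Let $\phi_i^*=1$ if $a\mid i$, and $\phi_i^*=0$ otherwise. With $s=1/a$ we have
$F^*:=F(\phi^*)=s^2\lambda(2-\lambda)/2$. In this section,
\[
\xi=s\int_0^1r,\qquad\eps=\int_0^1\bigl(p-s(1-r)\bigr),\qquad
\delta=\beta-s=\eps-\xi.
\]
Then $\int g=b\xi$ and $\|\phi-\phi^*\|=ab(\xi+\eps)$. Since
$\int(p-s)_+\le\eps$, \eqref{W} gives, for $0\le v\le\frac12$,
\begin{equation}\label{Wlow}
\begin{split}
W(v)&\ge\sigma+(1-2s)(\tfrac12-v)-\eps,\\
W(1-v)&\ge\max\bigl((1-2s)v-\eps,\;v-\beta\bigr).
\end{split}
\end{equation}

\begin{definition}
A pair of points is \emph{crossing} if they lie in different intervals. Let $X(u)$
be the part of $C(u)$ that comes from crossing pairs $(x,x+u)$. Let
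\[ d(y)=\min(y,\lambda)+\min(1-y,\lambda),\qquad q(u)=s^2d(u/\lambda)/\lambda. \]
\end{definition}

Note that $q\le\min(2s^2,s/b)$. By convexity, the non-crossing pairs contribute at
least $\frac12\sum\beta_i^2\ge\beta^2/(2k)$ to $\int C$, so
\begin{equation}\label{blocks}
F\ge\frac12\sum_i\beta_i^2+\int_0^\lambda(X+gW).
\end{equation}
For $u>1/k$ we have $X=C$, and the integrand is nonnegative. For $u\le1/k$, the
inequality $p_j(x)p_j(z)\ge p_j(x)+p_j(z)-1$ gives
\begin{equation}\label{cross}
X(u)\ge\sum_{i=1}^{k-1}\int_{i/k-u}^{i/k+u}\Bigl(p-\frac12\Bigr).
\end{equation}

\begin{lemma}\label{locallemma}
There is a function $Y\ge0$, with $Y(u)\ge X(u)-s^2(k-1)u$ for $u\le1/k$, such that
\begin{equation}\label{local}
\Phi\ge\frac{\delta^2}{2k}+\frac{s\eps}k+\int_0^\lambda\bigl(Y+g(W-q)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y(u)=X(u)-s^2\int(1-r(x)-r(x+u))\,dx$, where the integral is over crossing
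pairs. It is nonnegative because
\[ p_j(x)p_j(z)\ge s^2(1-r_j(x))(1-r_j(z))\ge s^2(1-r_j(x)-r_j(z)), \]
and the other bound holds because $r\ge0$. The crossing partners of $y$ within
distance $\lambda$ have measure $d(y)-1/k$. Hence
\[
\int_0^\lambda(X-Y)=F^*-\frac{s^2}{2k}-s^2\int_0^1r\Bigl(d-\frac1k\Bigr)
=F^*-\frac{s^2}{2k}+\frac{s\xi}k-\int_0^\lambda gq.
\]
Insert this into \eqref{blocks} and use $\beta^2-s^2+2s\xi=\delta^2+2s\eps$.
\end{proof}

We will use \eqref{local} to reach bounds of the form
\begin{equation}\label{goal}
\Phi\ge\frac{\delta^2}{2k}+c'\eps\qquad\text{with }c'>0.
\end{equation}
Since $\xi+\eps\le|\delta|+2\eps$, such a bound gives (S1) for the profiles it
covers. In each case below it holds with a fixed $c'$ near $\phi^*$, which gives
(S2). For all remaining profiles we show that $\Phi>0$.

\begin{proposition}\label{prop3}
If $\frac12<\lambda<1$, then $\phi^*$ is stable.
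\end{proposition}

\begin{proof}
Here $k=2$. For $u\le\frac12$, \eqref{W} and \eqref{cross} give
$X(\frac12-u)+W(u)\ge\sigma$, and so $X(\frac12-u)+g(u)W(u)\ge\sigma g(u)$. For
$u>\frac12$ we have $X+gW\ge(\sigma g-(u-\frac12))_+$. Thus \eqref{blocks} yields
\begin{equation}\label{glob2}
F\ge\frac{\beta^2}4+\Bigl(b\xi\sigma-\frac12\bigl(\lambda-\tfrac12\bigr)^2\Bigr)_+.
\end{equation}
Let $V(u)=\max(W(u),\sigma-s^2(\frac12-u))$ for $u\le\frac12$, and $V(u)=W(u)$ for
$u>\frac12$. Pairing $Y(\frac12-u)$ with $W(u)$ in the same way turns \eqref{local} into
\begin{equation}\label{loc2}
\Phi\ge\frac{\delta^2}4+\frac{s\eps}2-\int_0^\lambda g\,(q-V).
\end{equation}

\noindent\textbf{Case 1:} $a\ge4$, so that $b\ge3$. By \eqref{glob2} we may assume
$\beta^2\le4F^*=2s^2\lambda(2-\lambda)$. For $u\le\frac12$ this gives
$V\ge\frac12-\frac{\sqrt2}4-\frac1{32}>\frac1{12}\ge q$. For $\frac12<u\le\lambda$,
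we use \eqref{Wlow}, $1-\lambda\ge s$ and $q\le s/b$ to get
\[
q-V\le\min\bigl(\eps-\tfrac12(\lambda-u),\;\kappa-(\lambda-u)\bigr),\qquad
\kappa=\beta+s/b-s.
\]
If $b\ge4$, then $\kappa/s\le\sqrt2-\frac34$. If $b=3$, then $\lambda\le\frac34$ and
$\kappa/s\le\sqrt{15/8}-\frac23$. Both bounds are below $0.703$, so
\[
\int_0^\lambda(q-V)_+\le\min(\eps^2,\kappa_+^2/2)\le\eps\kappa_+/\sqrt2\le0.498\,s\eps.
\]
Now \eqref{loc2} gives \eqref{goal}.

\medskip\noindent\textbf{Case 2:} $(a,b)=(3,2)$. Here $F^*=\frac4{81}$,
$\sigma=\frac16-\delta$, $\int g=2\xi$, and
$q(u)=\min(\frac19+\frac u4,\frac16,\frac5{18}-\frac u4)$. For $u>\frac12$,
\eqref{Wlow} gives
\[ q-V\le\eps,\qquad q-V\le\delta+\tfrac19-\tfrac34(\tfrac23-u). \]
For $u\le\frac12$ we have $V\ge\sigma-\frac19(\frac12-u)$ and
$V\ge\sigma+\frac13(\frac12-u)-\eps$. Their average with weights $3:1$, and the first
one alone, give respectively
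\[
q-V\le\delta+\tfrac14\eps\le\tfrac54\eps,\qquad
q-V\le\delta+\tfrac5{162}<\delta+\tfrac1{32}.
\]

If $\xi<\frac1{15}$, then \eqref{loc2} gives
$\Phi\ge\delta^2/4+(\frac16-\frac52\xi)\eps$, which is \eqref{goal}.

If $\frac1{15}\le\xi\le\frac18$, we use
$\int g(q-V)\le2\xi(\delta+\frac1{32})+\frac23(\frac19-\frac1{32})^2$. The last term
is below $\frac1{200}$. Substituting $\eps=\delta+\xi$ in \eqref{loc2} and minimizing
over $\delta$ gives
\[ \Phi\ge\tfrac5{48}\xi-(\tfrac16-2\xi)^2-\tfrac1{200}. \]
This is concave in $\xi$ and positive at both endpoints.

If $\xi>\frac18$, we may assume $\beta\le\frac49$ by \eqref{glob2}, so that
$\sigma\ge\frac1{18}$. Then \eqref{glob2} gives
\[
F>\frac{\beta^2}4+\frac\sigma4-\frac1{72}=\frac7{144}+\frac{\sigma^2}4\ge\frac4{81}.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop4}
If $\lambda<\frac12$, then $\phi^*$ is stable.
\end{proposition}

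\begin{proof}
Here $k\ge3$. For $0\le u\le\frac1{2k}$, let a prime denote evaluation at
$\frac1k-u$. We have $W(u)=2\sigma+\int_0^u(p-\frac12)+\int_{1-u}^1(p-\frac12)$. The
ranges of integration here and in \eqref{cross}, taken for both $u$ and $\frac1k-u$,
cover $[0,1]$ exactly twice. Therefore $X+X'+W+W'\ge2\sigma$. Put
$H=X+X'+\min(W,W')$. As $X\ge0$ and $W$ is 1-Lipschitz,
\begin{equation}\label{H}
H\ge\sigma-\frac1{2k}+u,\qquad H\ge\min\bigl(2\sigma,W(1/k)\bigr)-u.
\end{equation}
For any real $t\le\sigma$ we have
\[ X+X'+gW+g'W'\ge t(g+g')-(t-H)_+, \]
since both sides are affine in $(g,g')$ and the inequality holds on $\{0,1\}^2$.
So \eqref{blocks} gives
\begin{equation}\label{globk}
F\ge\frac12\sum_i\beta_i^2+t\int_0^{1/k}g-\int_0^{1/(2k)}(t-H)_+.
\end{equation}
Taking $t=0$ yields $F\ge\frac{\beta^2}{2k}-\frac12(\frac1{2k}-\sigma)_+^2$. The right
side is nondecreasing in $\beta\le\frac12$, and its last term vanishes for
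$\beta\le\frac13$. Hence
\begin{equation}\label{third}
2kF\ge\min(\beta,\tfrac13)^2.
\end{equation}

\noindent\textbf{Case 1:} $a\ge5$. From $kb\le a+b-1$ we get
\[
2kF^*\le s^2(1+\lambda-s)(2-\lambda)\le s^2(3-s)^2/4\le(7/25)^2.
\]
By \eqref{third} we may assume $\beta\le\frac7{25}$. For $u\le\frac12$, averaging
$W(u)\ge2\sigma-u$ and $W(u)\ge\sigma-\frac12+u$ gives
$W\ge(1-3\beta)/2\ge\frac2{25}\ge q$. So \eqref{local} gives \eqref{goal}.

\medskip\noindent\textbf{Case 2:} $(a,b)=(4,1)$. Here $2kF^*=\frac7{64}<\frac19$, so
we may assume $\beta\le\frac13$. Then $W(u)\ge\frac13-u>\frac5{16}-u\ge q(u)$, and
again \eqref{local} gives \eqref{goal}.

\medskip\noindent\textbf{Case 3:} $(a,b)=(3,1)$. Here $k=3$, $F^*=\frac5{162}$,
$\int g=\xi$ and $q(u)\le\min(\frac29,\frac49-u)$. Write $\beta_2=\beta/3+\eta$. Then
$\frac12\sum\beta_i^2\ge\frac16\beta^2+\frac34\eta^2$ and
$W(\frac13)=\frac43\sigma-\eta$. Put
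\[ \gamma=\tfrac76\sigma-\tfrac1{12}=\tfrac19-\tfrac76\delta. \]
By \eqref{H}, $H\ge\gamma-|\eta|/2+|u-u_0|$ for some real $u_0$. The last integral in
\eqref{globk} is thus at most
$(t-\gamma+|\eta|/2)^2\le\frac32(t-\gamma)^2+\frac34\eta^2$, and we obtain
\begin{equation}\label{glob3}
F\ge\tfrac16\beta^2+t\xi-\tfrac32(t-\gamma)^2\qquad(t\le\sigma).
\end{equation}
For $t=0$ the right side is concave in $\beta$. It equals $\frac7{216}$ at
$\beta=\frac49$ and $\frac1{32}$ at $\beta=\frac12$, so $\Phi>0$ for
$\beta\ge\frac49$. If $\beta\le\frac29$, then $W\ge2\sigma-\frac13\ge\frac29\ge q$, and
\eqref{goal} holds. So assume $\frac29\le\beta\le\frac49$.

Let $\zeta=\min(\xi,\frac1{10})$ and $t=\gamma+\zeta/3$. Then $t\le\sigma$, because
$\sigma-\gamma=\beta/6\ge\frac1{27}$. Also $t\xi\ge t\zeta$, because
$t\ge-\frac1{54}+\frac1{30}>0$ when $\xi>\zeta$. So \eqref{glob3} gives
\[
\Phi\ge\Phi_1:=\tfrac16\delta^2+(\tfrac19-\tfrac76\zeta)\delta
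+\tfrac16\zeta^2+\tfrac19\zeta-\tfrac1{81}.
\]
Next, \eqref{Wlow} gives $W-q\ge\frac{1-u}3-q-\delta-\eps\ge\frac1{27}-\delta-\eps$.
So \eqref{local} gives
\begin{align*}
\Phi\ge\Phi_2&:=\tfrac16\delta^2+(\tfrac19-2\xi)\eps+\xi^2+\tfrac1{27}\xi\\
&\phantom{:}=\tfrac16\delta^2+(\tfrac19-2\xi)\delta+\tfrac4{27}\xi-\xi^2.
\end{align*}
For $\xi<\frac1{18}$, the first form of $\Phi_2$ gives \eqref{goal}. For larger $\xi$
we minimize over all real $\delta$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}\hline
\text{Range of }\xi&\text{Bound used}&\text{Minimum over }\delta\\\hline
\frac1{18}\le\xi\le\frac1{12}&\Phi_2&\frac4{27}\xi-\xi^2-\frac1{54}(1-18\xi)^2\\
\frac1{12}\le\xi\le\frac1{10}&\frac23\Phi_1+\frac13\Phi_2&
\frac{10}{81}\xi-\frac29\xi^2-\frac2{243}-\frac1{54}(1-13\xi)^2\\
\frac1{10}\le\xi&\Phi_1&\frac7{16200}-\frac1{21600}\\\hline
\end{array}
\]
The first two minima are concave in $\xi$ and exceed $2\cdot10^{-4}$ at both ends of
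their ranges. The third is positive. Hence $\Phi>0$.
\end{proof}

\begin{theorem}\label{thm3}
Let $a>b$ be coprime with $a\ge3$, and let $n$ be large. Coloring exactly the
multiples of $a$ blue is optimal for $ax+by=az$. With $N=\lfloor n/a\rfloor$ and
$K=\lfloor n/a^2\rfloor$,
\[ M_{a,b}(n)=NK-b\binom{K+1}2=\frac{2a-b}{2a^4}\,n^2+O(n). \]
\end{theorem}

\begin{proof}
The monochromatic solutions under $\chi^*$ are the triples $(am,a^2j,a(m+bj))$ with
$1\le j\le K$ and $1\le m\le N-bj$. This gives the upper bound.

Let $\chi$ be optimal. For $a\nmid i$ we have $\Gamma_i^*=sd\ge s\lambda$. By
Propositions \ref{prop3} and \ref{prop4} and Lemma \ref{transfer}, every
non-multiple of $a$ is red under $\chi$. Any monochromatic solution lost in passing
from $\chi^*$ to $\chi$ contains a red multiple $a\ell$. On the other hand, each red
$a\ell$ creates the red solutions $(x,a\ell,z)$ with $a\nmid x$ and $a\nmid z$, and
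these are different for different $\ell$. It suffices to show that each red $a\ell$
creates at least as many solutions as it destroys.

Write $\ell=N-e$. The number created, minus the number destroyed with $y=a\ell$, is
\begin{align*}
\sum_{x=1}^{n-b\ell}\bigl(1-\one_{a\mid x}-\one_{a\mid x+b\ell}\bigr)
&\ge(a-2)\Bigl\lfloor\frac{n-b\ell}a\Bigr\rfloor\\
&\ge(a-2)\Bigl((a-b)K+\Bigl\lfloor\frac{be}a\Bigr\rfloor\Bigr).
\end{align*}
This is at least $2K$ unless $(a,b)=(3,2)$, in which case it is at least
$K+\lfloor e/2\rfloor$. The number destroyed with $z=a\ell$ or $x=a\ell$ is at most
$K+\min(K,\lfloor e/b\rfloor)$. Hence $M(\chi)\ge M(\chi^*)$.
\end{proof}

\section{Conjectures}\label{sec:conj}

We have not determined the minimum for $2x+y=2z$. Costello and Elvin \cite{ce} gave
a coloring with $(\frac5{64}+o(1))n^2$ monochromatic solutions. We can prove the
following.

\begin{proposition}
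$\dfrac{n^2}{20}-O(n)\le M_{2,1}(n)\le\dfrac{77n^2}{1088}+O(n)$.
\end{proposition}

\begin{proof}
Color the even integers outside $[\frac{21}{34}n,\frac{57}{68}n]$ blue and all other
integers red. The limiting profile has $\int_0^{1/2}C=\frac{1059}{18496}$ and
$\int gW=\frac{250}{18496}$, so $F=\frac{77}{1088}$. For the lower bound, the proof
of \eqref{glob2} also applies when $\lambda=\frac12$. Since $\xi\ge-\delta=\sigma$,
it gives $F\ge\beta^2/4+\sigma^2\ge\frac1{20}$. Now apply Lemma \ref{flip}.
\end{proof}

We close with two statements that we have not proved.
\begin{enumerate}
\item Equation $2x+y=2z$. We conjecture that
$M_{2,1}(n)=\frac{77}{1088}n^2+O(n)$. Our only evidence is a comparison with a few
other colorings having few blocks.
\item Equation $ax+by=az$ with $a>b$ and $a\ge3$. We conjecture that Theorem
\ref{thm3} holds for every $n$. Its formula agrees with the values computed in
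\cite{dvww} for $b=1$, $a\in\{3,5\}$ and $n=25,50,75,100$.
\end{enumerate}

\end{document}
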